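# Minimax Optimal Evaluation of Nonstationary Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the reward that a learning algorithm would collect in $T$ rounds of a contextual bandit, given $n$ rounds logged by another, possibly adaptive, policy. Dudík, Erhan, Langford and Li (2014) proposed a rejection-sampling evaluator that trades bias against the number of simulated histories, bounded its bias, and asked how to tune it. We show that this tradeoff can be avoided: one should accept at rate $T/n$ and replay the same log many times. This estimator has no tuning parameters. It is minimax optimal, up to universal constants, for every sample size, horizon and tail of the importance weights. For example, when the weights have second moment at most $\chi$, it improves the error from order $(T^2\chi/n)^{1/3}$ to the optimal $(T^2\chi/n)^{1/2}$. A variant is exactly unbiased. We also relax the assumption of perfect logging. A doubly robust version then pays only the product of the errors of a propensity model and a reward model, with optimal dependence on $T$.

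## 1. Introduction

In a contextual bandit, a decision maker repeatedly sees a context, takes an action and observes the reward of that action only. The model is common in advertising, recommendation and medicine. Experiments in these fields are costly, so new policies are often assessed on data logged by an older one.

Many policies of interest are *nonstationary*: they learn from their own observations. Such a policy can be evaluated by *replay*, which extracts a simulated history from the log by rejection sampling. Exact rejection sampling needs an acceptance rate below the reciprocal of the largest importance weight. The DR-ns evaluator of Dudík et al. (2014) accepts more often, and thereby loses a *bias mass* of at most $\varepsilon$ per step. Their main theorem (Theorem 5.1) states that, with perfectly logged probabilities, its estimate of the cumulative reward $V_{1:T}$ satisfies

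$$
\bigl|\mathbf E\hat V_{\text{DR-ns}}-V_{1:T}\bigr|\le\frac{T(T+1)}2\cdot\frac{\varepsilon}{1-\varepsilon}.\tag{1.1}
$$

Variance is reduced by averaging runs on disjoint parts of the log. Lowering the acceptance rate reduces $\varepsilon$, but leaves fewer runs.

In this paper, we replace (1.1) by a bound on the whole estimation error, and prove that no estimator can improve it by more than a constant factor. The table shows three special cases. It lists errors for the average reward, up to constants and truncation at one. Here $w$ is the one-step importance weight, $\alpha>1$ and $L=(T\chi)^{1/(\alpha-1)}$.

| Condition | From (1.1), with the best tuning | Minimax rate (this paper) |
|---|---|---|
| $w\le M$ | $(TM/n)^{1/2}$ | $(TM/n)^{1/2}$ |
| $\mathbf E_\mu w^2\le\chi$ | $(T^2\chi/n)^{1/3}$ | $(T^2\chi/n)^{1/2}$ |
| $\mathbf E_\mu w^\alpha\le\chi$ | $(TL/n)^{(\alpha-1)/(2\alpha-1)}$ | $(TL/n)^{\min\{1/2,\,1-1/\alpha\}}$ |

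Section 2 reviews earlier work. In Section 3, we assume perfect logging. We determine the exact worst-case bias of DR-ns, introduce our estimator, and prove matching upper and lower bounds at every confidence level. In Section 4, we allow misspecified propensities and obtain a doubly robust evaluator, again with a matching lower bound.

## 2. Prior Work

### 2.1 Replay

Li et al. (2011) analyzed replay for uniformly random exploration, and Dudík et al. (2012, 2014) developed DR-ns. As far as we know, (1.1) has remained the best general guarantee for nonstationary targets with unbounded weights.

Mandel et al. (2016) obtained an evaluator that is unbiased on a finite log, given a bound on the weights. We borrow their normalization by the probability of completing a run. Nicol, Mary and Preux (2014) average replays over bootstrap resamples, but their theorems concern fixed policies. Averaging out the randomness of a rejection sampler is the Rao–Blackwellization of Casella and Robert (1996). Praharaj et al. (2026) evaluate adaptive multi-armed bandit algorithms through a fitted simulator, with asymptotic guarantees.

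### 2.2 Minimax Theory for One-Step Problems

Minimax rates for stationary targets were studied by Li, Munos and Szepesvári (2015) and Wang, Agarwal and Dudík (2017). Block and Polyanskiy (2023) analyzed approximate rejection sampling. Block and Shetty (2026) characterized the estimation of normalizing constants through the integrated tail of the weights. Our rate function has the same form as theirs, applied to a tail accumulated along a whole trajectory. Applying one-step results directly to trajectories would involve a product of $T$ weights, and would in general give bounds exponential in $T$.

Optimality of the product of model errors in one-step problems was proved by Balakrishnan, Kennedy and Wasserman (2023) and Jin and Syrgkanis (2024). Our second lower bound uses the same device of hidden random signs, which also appears in Robins and Ritov (1997).

## 3. Evaluation with Perfect Logging

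### 3.1 Problem Definition

The log consists of triples $Z_k=(x_k,a_k,r_k)$, $k=1,\dots,n$, which generate a filtration $\mathcal F_k$. Given $\mathcal F_{k-1}$, we have $x_k\sim D$, $a_k\sim\mu_k(\cdot\mid x_k)$ and $r_k\sim D(\cdot\mid x_k,a_k)$. There are $K$ actions, and rewards lie in $[0,1]$. The exploration policy $\mu_k$ may depend arbitrarily on the past. In this section, $p_k=\mu_k(a_k\mid x_k)$ is recorded.

The target policy $\pi(a\mid x,h)$ depends on its own history $h$, a sequence of $|h|$ triples. We write $\pi_h$ for the law of its next triple, and $hz$ for $h$ extended by the triple $z$. The goal is to estimate

$$
V=\frac{V_{1:T}}T=\mathbf E_\pi\Bigl[\frac1T\sum_{t=1}^Tr_t\Bigr].
$$

Throughout, $m=n/T$ and $u\wedge v=\min\{u,v\}$.

The bias mass of Dudík et al. at acceptance multiplier $1/u$ is

$$
\varepsilon_{k,u}(h)=\mathbf E_{x\sim D}\sum_a\bigl(\pi(a\mid x,h)-u\,\mu_k(a\mid x)\bigr)_+ .
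$$

Let $\varepsilon_u(h)$ be any measurable function, nonincreasing in $u$, that bounds this quantity for all $k$ and all exploration histories. The *cumulative bias mass* is

$$
\beta(u)=\mathbf E_\pi\min\Bigl\{1,\sum_{t=1}^T\varepsilon_u(h_{t-1})\Bigr\}.
$$

A uniform bound $\varepsilon$ on the bias mass, as in (1.1), gives $\beta(u)\le T\varepsilon$. However, $\beta$ is an average over the target's histories and can be much smaller. We do not require $\mu_k$ to cover the support of $\pi$.

A *profile* is a nonincreasing function $b:[0,\infty)\to[0,1]$ with $b(u)\ge1-u$. The function $\beta$ is a profile. A problem has *uniform profile* $b$ if $\min\{1,T\varepsilon_u(h)\}\le b(u)$ for all $u$ and $h$; this implies $\beta\le b$. The *rate* $\psi_b(m)$ is the solution $\psi\in(0,1]$ of

$$
\int_0^{m\psi}b(u)\,du=m\psi^2.\tag{3.1}
$$

Equivalently, $\bar b(m\psi)=\psi$, where $\bar b(U)=U^{-1}\int_0^Ub$. Since $\bar b$ is positive, continuous and nonincreasing, the solution exists and is unique. It is nondecreasing in $b$ and nonincreasing in $m$, while $m\psi_b(m)$ is nondecreasing in $m$. Moreover,

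$$
b(m\psi)\le\psi,\qquad\psi\ge\min\{1/2,(2m)^{-1/2}\}.\tag{3.2}
$$

The second inequality follows from $b(u)\ge1-u$, by treating $m\psi<1$ and $m\psi\ge1$ separately.

### 3.2 The Existing Approach

A better analysis of DR-ns would not suffice, as the following result shows (for the proof, see Appendix B).

**Proposition 3.1.**

(i) *Under the hypotheses of (1.1), let $B=\sum_{t=1}^T\bigl(1-(1-\varepsilon)^{t-1}\bigr)$. Then*

$$
-B\le\mathbf E\hat V_{\text{DR-ns}}-V_{1:T}\le B+\frac{T\varepsilon}{1-\varepsilon},
$$

*and neither endpoint can be improved.*

(ii) *Let $T\ge2$ and $\chi\ge8$. Estimate $V$ by averaging $\hat V_{\text{DR-ns}}/T$ over $R$ consecutive runs with a fixed multiplier $1/u\le1/4$. This uses at least $n=RTu$ samples in expectation. Even with an exact reward model, there is a problem whose weights have second moment at most $\chi$ on which the expected absolute error is at least a universal constant times $\min\{1,(T^2\chi/n)^{1/3}\}$.*

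### 3.3 The Repeated Replay Estimator

Let $f(h)$ be the average reward in $h$ if $|h|=T$, and zero otherwise. Let

$$
\lambda=\mathbf P[\mathrm{Binomial}(n,T/n)\ge T].
$$

When the mean of a binomial distribution is an integer, it is also a median (Jogdeo and Samuels, 1968). Hence $\lambda\ge1/2$.

> **Algorithm 1 (repeated replay).** If $m<4$, return $1/2$. Otherwise:
>
> 1. Perform $\lceil m\rceil$ runs on the same log, with independent randomness. A run starts with $h$ empty. For $k=1,\dots,n$, it draws $y_k$ uniformly from $[0,m]$, and appends $Z_k$ to $h$ if $|h|<T$ and
> $$y_k<w_k(h):=\pi(a_k\mid x_k,h)/p_k.$$
> At the end, it outputs $X=f(h)$.
> 2. Let $A$ be the average output. Return $\hat V_{\mathrm{RR}}=\min\{1,A/\lambda\}$.

The policy needs to be queried only when $y_k<1/p_k$, which has probability at most $K/m$. The expected total number of queries is therefore at most $2nK$.

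### 3.4 Analysis

Our main theorem bounds the error by the rate of the problem's own cumulative bias mass, which the estimator does not know.

**Theorem 3.2.** *For every problem and all $n,T\ge1$,*

$$
\mathbf E|\hat V_{\mathrm{RR}}-V|\le14\,\psi_\beta(n/T).
$$

*For $\delta\le1/10$, apply Algorithm 1 to $\lceil8\ln(1/\delta)\rceil$ consecutive segments of the log of equal, maximal length. With probability at least $1-\delta$, the median of the results is within*

$$
C\,\psi_\beta\Bigl(\frac{n}{T\ln(1/\delta)}\Bigr)
$$

*of $V$, where $C$ is a universal constant.*

Intuitively, the low acceptance rate clips only weights above $n/T$. Each run consumes most of the log, but different runs select mostly different samples, so averaging them still reduces the variance.

With Section 4 in mind, we analyze runs in slightly greater generality. Assume $m\ge4$. A *proposal rule* provides a triple $Z_k(h)$ and a weight $w_k(h)\ge0$, computed from $h$, the first $k$ logged rounds and fresh randomness. A run appends $Z_k(h)$ when $|h|<T$ and $y_k<w_k(h)$. The rule *targets* a nonrandom family of measures $Q_h$, of mass $|Q_h|\le2$, if

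$$
\mathbf E\bigl[w_k(h)\,I[Z_k(h)\in\cdot\,]\bigm|\mathcal F_{k-1}\bigr]\le Q_h.
$$

Its *deficit* is

$$
d_{k,u}(h)=|Q_h|-\mathbf E[w_k(h)\wedge u\mid\mathcal F_{k-1}].
$$

Algorithm 1 targets $Q_h=\pi_h$, with deficit $\varepsilon_{k,u}(h)$.

The *ideal chain* $H_0,\dots,H_n$ starts from the empty history. From a state $h$ with $|h|<T$, it appends a triple according to the sub-probability measure $Q_h/m$, and otherwise stays at $h$. States of length $T$ are absorbing. Put $J_Q=\mathbf Ef(H_n)$.

We couple this chain to a run. Let $\mathcal G_k$ be generated by $\mathcal F_k$ and all auxiliary randomness of the first $k$ rounds. Given $\mathcal G_{k-1}$, with $H_{k-1}=h$ and $|h|<T$, a step of the run from $h$ appends according to some measure $Q'\le Q_h/m$. The chain proceeds as follows.

- It first attempts that step. If a triple is appended, put $Y_k=y_k$.
- Otherwise, using fresh randomness, it appends according to the sub-probability measure $(Q_h/m-Q')/(1-|Q'|)$. If a triple is appended in this way, put $Y_k=\infty$.
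- In all other cases, put $Y_k=0$.

The resulting process is the ideal chain, and it is Markov with respect to $\mathcal G_k$. It agrees with the run until some $Y_k$ is infinite. For $0\le u\le m$ and $|H_{k-1}|<T$,

$$
\mathbf P[Y_k>u\mid\mathcal G_{k-1}]=d_{k,u}(H_{k-1})/m.\tag{3.3}
$$

Let $\gamma(u)=\mathbf P[\max_kY_k>u]$. The theorem rests on two lemmas (for proofs, see Appendix A).

**Lemma 3.3.** *Let $A$ be the average output of $\lceil m\rceil$ runs of a rule targeting $Q$. For $0<U\le m$,*

$$
\mathbf E|A-J_Q|\le\Bigl(\frac2m\int_0^U\gamma\Bigr)^{1/2}+2\gamma(U)+\frac1{2\sqrt m}.
$$

*Also,*

$$
\mathbf E(A-J_Q)^2\le\frac6m\int_0^m\gamma+\frac1{4m}.
$$

**Lemma 3.4.** *For Algorithm 1, $J_Q=\lambda V$, and $\gamma(u)\le2\beta(u)$ for $u\le m$.*

*Proof of Theorem 3.2.* Write $\psi=\psi_\beta(m)$. If $m<4$, the first claim follows from (3.2). Otherwise, take $U=m\psi$. By the two lemmas, (3.1) and (3.2),

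$$
\mathbf E|A-\lambda V|\le2\psi+4\psi+\psi=7\psi.\tag{3.4}
$$

Now divide by $\lambda\ge1/2$. Truncation at one cannot increase the error.

For the second claim, let $\ell=\ln(1/\delta)$, so that $\lceil8\ell\rceil\le9\ell$. If the segments are empty, then $m/\ell<9$ and (3.2) suffices. Otherwise, each has length at least $n/(18\ell)$. Conditionally on the preceding segments, each is a log obeying the same bounds $\varepsilon_u(h)$. By Markov's inequality, its estimate is within

$$
56\,\psi_\beta\bigl(m/(18\ell)\bigr)\le1008\,\psi_\beta(m/\ell)
$$

of $V$ with conditional probability at least $3/4$. By the Azuma–Hoeffding inequality, the probability that half or more of the segments fail is at most $\exp(-\lceil8\ell\rceil/8)\le\delta$. ∎

### 3.5 Lower Bound

Theorem 3.2 is optimal for every tail. We ask only that the class permit weights equal to two, as uniform exploration over two actions does.

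**Theorem 3.5.** *Let $T\ge1$, and let $b$ be a right-continuous profile equal to one on $[0,2)$. There are a context distribution, a stationary exploration policy on two actions and a deterministic target policy, with uniform profile $b$, such that the following holds. For all $n$, all $\delta\le1/10$ and every estimator $\hat V$, even one that knows these three objects, some reward distribution gives*

$$
\mathbf P\Bigl[|\hat V-V|\ge\frac1{66}\,\psi_b\Bigl(\frac n{T\ln(1/\delta)}\Bigr)\Bigr]>\delta.
$$

Thus $\psi_b$ is the minimax rate, in expectation and at every confidence level. This holds both for the class $\beta\le b$ and for the smaller class with uniform profile $b$.

*Proof.* Let $S\in[2,\infty]$ satisfy $\mathbf P[S>u]=b(u)$. There are two kinds of contexts.

- With probability $1-1/T$, the context is *ordinary*. Exploration is uniform on $\{0,1\}$, and $r=a$.
- With probability $1/T$, it is *informative* and carries a label distributed as $S$. Action 1 is explored with probability $1/S$ and has a Bernoulli reward. Action 0 has reward zero.

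The target plays 1 on informative contexts. On ordinary contexts, it plays the reward it received on its first informative context, or 0 if there has been none. For $u\ge2$, the bias mass is $\mathbf E(1-u/S)_+/T\le b(u)/T$, so the problem has uniform profile $b$.

If $\bar r$ is the mean reward of action 1 on informative contexts, then

$$
V=\kappa\bar r,\qquad\kappa=\frac1T\sum_{t=1}^T\bigl(1-(1-1/T)^t\bigr)\ge\int_0^1(1-e^{-s})\,ds=\frac1e.\tag{3.5}
$$

Put $\ell=\ln(1/\delta)$, $m'=12m/\ell$, $U=m'\psi_b(m')$ and $\theta=\min\{1,S/U\}$. By (3.1),

$$
\mathbf E\theta=\psi_b(m'),\qquad\mathbf E[\theta^2/S]\le\mathbf E\theta/U=1/m'.
$$

Consider the two problems with Bernoulli means $(1\pm\theta)/2$. Their values differ by $\kappa\psi_b(m')\ge\psi_b(m/\ell)/(12e)$.

The affinity $\int\sqrt{dP\,dP'}$ of the two Bernoulli laws is $\sqrt{1-\theta^2}\ge1-\theta^2$. So the affinity of one logged round is at least $1-v$, where

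$$
v=\mathbf E[\theta^2/S]/T\le\min\{1/2,\,1/(Tm')\}.
$$

The affinity of the two logs is then at least $e^{-2nv}\ge\delta^{1/6}$. The two error probabilities of any test sum to at least half the squared affinity, and $\delta^{1/3}/2>2\delta$. Hence, on one of the problems, $\hat V$ errs by at least half the gap with probability greater than $\delta$. Finally, $24e<66$. ∎

We now make the rate explicit. For a stationary exploration policy $\mu$, write $w=\pi(a\mid x,h)/\mu(a\mid x)$, and let $W$ be the largest of the $T$ weights along a history drawn from $\pi$. Note that $\mathbf E_{\pi_h}w^{\alpha-1}=\mathbf E_\mu w^\alpha$ when $\mu$ covers $\pi$.

**Corollary 3.6.** *Suppose that exploration is stationary.*

(i) *We have $\mathbf E(\hat V_{\mathrm{RR}}-V)^2\le100\,T\,\mathbf E_\pi[W]/n$. For $M\ge2$, the minimax mean squared error under either $\mathbf E_\pi W\le M$ or $w\le M$ is of order $\min\{1,TM/n\}$.*

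(ii) *Let $\alpha>1$, $\chi\ge2^\alpha$ and $L=(T\chi)^{1/(\alpha-1)}$. Over problems with $\mathbf E_{\pi_h}w^{\alpha-1}\le\chi$ for all $h$, the minimax expected absolute error is of order*

$$
\min\bigl\{1,\,(TL/n)^{\min\{1/2,\,1-1/\alpha\}}\bigr\}.
$$

*The constants are universal, and Algorithm 1 attains these rates.*

The proof is in Appendix C. Part (i) shows that the relevant quantity is the largest weight along a trajectory, rather than the product of the weights.

### 3.6 Removing the Bias

The bias can be eliminated without changing the rate. We use a signed correction known from particle transport (Carter, Cashwell and Taylor, 1972).

Give each run a multiplier $\omega$, initially one. Whenever $|h|<T$ and $s=w_k(h)/m>1$, replace the usual step by the following one. With probability $s/(2s-1)$, append the triple and multiply $\omega$ by $2s-1$. Otherwise, skip it and multiply $\omega$ by $-(2s-1)$. Let $\hat V_\pm$ be the average of $\omega f(h)/\lambda$ over $\lceil m\rceil$ runs.

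**Proposition 3.7.** *Suppose that $m\ge4$ and that $\mu_k(a\mid x)>0$ whenever $\pi(a\mid x,h)>0$. Then $\mathbf E\hat V_\pm=V$. If the problem has uniform profile $b$ and $\psi=\psi_b(m)<1$, then $\mathbf E|\hat V_\pm-V|\le32\psi$.*

*Proof.* For every $s\ge0$, appending has signed mass $s$ and skipping has signed mass $1-s$. Averaged over $Z_k$, these become $\pi_h/m$ and $1-1/m$, the transition law of the ideal chain. Each round multiplies $|\omega|$ by $1+2(s-1)_+$, whose conditional mean is at most three. Induction over rounds therefore gives $\mathbf E[\omega f(h)]=\lambda V$.

By (3.2), $b(m)\le\psi<1$, so $T\varepsilon_m(h)\le\psi$. The conditional mean of $(s-1)_+$ is thus at most $\psi/n$. It follows that $\mathbf E|\omega|\le e^{2\psi}$, and that a sign change occurs with probability at most $\psi$.

Couple the signed run to an ordinary run so that they agree until the first sign change. Their outputs differ by at most $|\omega|-1+2I[\text{some sign change}]$. The mean of this is at most $e^{2\psi}-1+2\psi\le9\psi$. Add (3.4) and divide by $\lambda$. ∎

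## 4. Evaluation with Imperfect Logging

### 4.1 Problem Definition

We no longer observe $p_k$. Instead, we have a propensity model $\hat\mu_k$, determined by $\mathcal F_{k-1}$, and a fixed reward model $\hat D(\cdot\mid x,a)$ on $[0,1]$. A model of the whole reward distribution is needed because $\pi$ may react to more than the mean. For binary rewards, it is the usual regression model.

We assume that

$$
\mu_k(a\mid x)=\varrho(x,a)\,\hat\mu_k(a\mid x)
$$

for a fixed, unknown function $\varrho$ with values in $[0,2]$. This covers stationary exploration with a misspecified model, as well as adaptive exploration with an exact one.

Write $\mathrm{Hel}^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Let $\eta_\varrho$ and $\eta_D$ satisfy, for all $h$,

$$
\mathbf E_{\pi_h}(1-\varrho)^2\le\eta_\varrho^2,\qquad
\mathbf E_{\pi_h}\mathrm{Hel}^2\bigl(D(\cdot\mid x,a),\hat D(\cdot\mid x,a)\bigr)\le\eta_D^2 .
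$$

The corresponding errors over $T$ rounds are

$$
\delta_\varrho=\min\{1,\sqrt T\eta_\varrho\},\qquad\delta_D=\min\{1,\sqrt T\eta_D\}.
$$

### 4.2 Doubly Robust Estimator

Let $A_1,A_2,A_3$ be the average outputs of $\lceil m\rceil$ runs with the following proposal rules.

1. Propose $(x_k,a_k,r_k)$ with weight $\pi(a_k\mid x_k,h)/\hat\mu_k(a_k\mid x_k)$.
2. Do the same, but replace $r_k$ by a fresh draw from $\hat D(\cdot\mid x_k,a_k)$.
3. Keep $x_k$, draw the action from $\pi$ and the reward from $\hat D$, and use weight one.

Define $\hat V_{\text{DR-RR}}$ as $(A_1-A_2+A_3)/\lambda$, clipped to $[0,1]$. As before, return $1/2$ if $m<4$. The term $A_3$ is the direct method, and $A_1-A_2$ estimates its error.

### 4.3 Analysis

**Theorem 4.1.** *If the problem has uniform profile $b$, then*

$$
\mathbf E|\hat V_{\text{DR-RR}}-V|\le72\,\psi_b(n/T)+10\,\delta_\varrho\delta_D .
$$

The last term vanishes when either model is correct, however poor the other may be.

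*Proof.* By (3.2), we may assume $m\ge4$. Let $\hat\pi_h$ be $\pi_h$ with rewards drawn from $\hat D$. The three rules target $\varrho\pi_h$, $\varrho\hat\pi_h$ and $\hat\pi_h$. Denote the path laws of their ideal chains by $P_1,P_2,P_3$, and their values by $J_1,J_2,J_3$. Let $P_0$ and $J_0=\lambda V$ correspond to $\pi_h$.

*Sampling error.* The first two rules have deficit

$$
\mathbf E_x\sum_a(\varrho\pi-u\mu_k)_+\le2\varepsilon_{u/2}(h).
$$

The third has deficit $(1-u)_+$, which obeys the same bound. By (3.3) and a union bound, $\gamma(u)\le2b(u/2)$. With $\psi=\psi_b(m)$ and $U=m\psi$, this gives $\int_0^U\gamma\le4m\psi^2$. Since $\gamma$ is nonincreasing, $\gamma(U)\le4\psi$. Lemma 3.3 yields $\mathbf E|A_i-J_i|\le12\psi$ for each $i$.

*Model error.* It remains to prove that

$$
|J_1-J_2+J_3-J_0|\le5\,\delta_\varrho\delta_D.\tag{4.1}
$$

From any state, the transitions of $P_0$ and $P_3$ have affinity at least $1-\eta_D^2/(2m)$. Those of $P_1$ and $P_2$ have affinity at least $1-\eta_D^2/m$. Induction over the $n$ rounds gives

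$$
\mathrm{Hel}^2(P_0,P_3)\le T\eta_D^2,\qquad\mathrm{Hel}^2(P_1,P_2)\le2T\eta_D^2.
$$

As $\mathrm{Hel}^2\le2$ always, both distances are at most $\sqrt2\,\delta_D$. Total variation is at most $\mathrm{Hel}$, so (4.1) holds if $\delta_\varrho=1$.

Suppose that $\delta_\varrho<1$. The likelihood ratios $dP_1/dP_0$ and $dP_2/dP_3$ are given by the same function $\Lambda$ of the path. It is a product over rounds. At a state $h$ with $|h|<T$, the factor is $\varrho(x,a)$ if a triple is appended, and $(m-\mathbf E_{\pi_h}\varrho)/(m-1)$ otherwise. Under both $P_0$ and $P_3$, this factor has conditional mean one and conditional variance

$$
\frac{\mathbf E_{\pi_h}(1-\varrho)^2}m+\frac{(1-\mathbf E_{\pi_h}\varrho)^2}{m(m-1)}\le\frac{4\eta_\varrho^2}{3m}.
$$

So under both laws, $\mathbf E(\Lambda-1)^2\le e^{4\delta_\varrho^2/3}-1\le3\delta_\varrho^2$. By the Cauchy–Schwarz inequality,

$$
\begin{aligned}
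|J_1-J_2+J_3-J_0|&=\Bigl|\int(\Lambda-1)f\,d(P_0-P_3)\Bigr|\\
&\le\mathrm{Hel}(P_0,P_3)\Bigl(2\int(\Lambda-1)^2\,d(P_0+P_3)\Bigr)^{1/2}\le\sqrt{24}\,\delta_\varrho\delta_D .
\end{aligned}
$$

This proves (4.1). Add the sampling errors and divide by $\lambda$. ∎

The product term cannot be improved, including its dependence on $T$.

**Theorem 4.2.** *Fix $n,T,\eta_\varrho,\eta_D$. For every estimator, there is a problem satisfying the conditions of Section 4.1, with two actions, stationary exploration and weights at most two, on which*

$$
\mathbf P\bigl[|\hat V-V|\ge\delta_\varrho\delta_D/50\bigr]\ge1/3.
$$

*Proof.* Assume $\delta_\varrho\delta_D>0$. Use the target policy and the ordinary contexts of Theorem 3.5. Informative contexts now carry a label $j$, uniform on $\{1,\dots,N\}$. On them, the models say that action 1 has probability $3/4$ and a Bernoulli$(1/2)$ reward, and that action 0 has reward zero. On ordinary contexts, both models are exact.

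Draw independent uniform signs $s_j$, and put $\tau=\delta_\varrho/4$ and $\theta_j=\delta_D(s_j-\tau)/2$. Under hypothesis $\pm$, let

$$
\mu(1\mid j)=\tfrac34(1+\tau s_j),\qquad\mathbf P[r=1\mid j,a=1]=\tfrac12(1\pm\theta_j).
$$

All weights and all values of $\varrho$ are at most two. The two mean squared model errors are at most $\tau^2/T\le\eta_\varrho^2$ and $\max_j\theta_j^2/T\le\eta_D^2$.

We have $\mathbf E[(1+\tau s_j)\theta_j]=0$. Hence, after averaging over $s_j$, a label seen only once produces the same action and reward distribution under both hypotheses. Some label repeats with probability at most $n^2/N$, which therefore bounds the total variation between the two mixtures.

By (3.5), as $N\to\infty$ the value converges in probability to $\kappa/2\mp\kappa\delta_\varrho\delta_D/16$. Since $\kappa/16>1/50$, an estimator violating the claim would give a test whose two error probabilities sum to at most $2/3+o(1)$. This is impossible for large $N$. ∎

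Let $b$ be as in Theorem 3.5 and let $\zeta\in[0,1]$. By Theorems 3.5, 4.1 and 4.2, the minimax expected absolute error over problems with uniform profile $b$ and $\delta_\varrho\delta_D\le\zeta$ is of order $\psi_b(n/T)+\zeta$. The estimator attains it without knowing $b$ or $\zeta$.

## 5. Conclusions

In the minimax sense, evaluating a nonstationary policy from $n$ samples is as hard as a one-step problem with $n/T$ samples whose bias mass is the cumulative one. Repeated replay attains this rate without tuning, and can be made unbiased or doubly robust.

Our optimality results concern classes of problems; a particular policy, such as a stationary one, may be easier to evaluate. Theorem 4.1 also requires that the error ratio $\varrho$ not adapt to the past. We leave the fully adaptive misspecified case open.

## Appendix A: Proofs of Lemmas 3.3 and 3.4

*Proof of Lemma 3.3.* Let $g_k(h)\in[0,1]$ be the expected value of $f(H_n)$ when the ideal chain starts from $h$ after round $k$. Then $N_k=g_k(H_k)$ is a $\mathcal G_k$-martingale with $N_0=J_Q$. Put

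$$
\Delta_k=g_k(H_k)-g_k(H_{k-1}),\qquad\sigma_u=\min\{k:Y_k>u\},
$$

with $\min\varnothing=\infty$. Since $g_k(H_{k-1})$ is $\mathcal G_{k-1}$-measurable,

$$
N_k-N_{k-1}=\Delta_k-\mathbf E[\Delta_k\mid\mathcal G_{k-1}].\tag{A.1}
$$

*Step 1: the jumps after a large weight.* This is a version of the classical energy bound for bounded martingales (Garsia, 1973). The jump $\Delta_k$ is nonzero with conditional probability at most $2/m\le1/2$. By the Cauchy–Schwarz inequality, its conditional second moment is at most twice its conditional variance. Hence

$$
\mathbf E\Bigl[\sum_{j>k}\Delta_j^2\Bigm|\mathcal G_k\Bigr]\le2\operatorname{Var}(N_n\mid\mathcal G_k)\le2N_k(1-N_k).
$$

With $v=\max\{N_k,1-N_k\}$, we have $\Delta_k^2\le v^2$ and $v^2+2v(1-v)\le1$. Thus $\mathbf E[\sum_{j\ge k}\Delta_j^2\mid\mathcal G_k]\le1$. Applying this on each event $\{\sigma_u=k\}$ gives

$$
\mathbf E\sum_j\Delta_j^2\,I[Y_j>u]\le\gamma(u).\tag{A.2}
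$$

*Step 2: truncation.* Let $\sigma=\sigma_U$, $\Delta_k'=\Delta_kI[\sigma>k]$ and $\Delta_k''=\Delta_kI[\sigma=k]$. On $\{\sigma>n\}$, the output $X$ of the run equals $N_n$. Summing (A.1) up to $\sigma\wedge n$ gives

$$
X-J_Q=\sum_k\bigl(\Delta_k'-\mathbf E[\Delta_k'\mid\mathcal G_{k-1}]\bigr)+\rho,\tag{A.3}
$$

where

$$
\rho=I[\sigma\le n]\bigl(X-g_\sigma(H_{\sigma-1})\bigr)-\sum_k\mathbf E[\Delta_k''\mid\mathcal G_{k-1}].
$$

Each of the two parts of $\rho$ has expected absolute value at most $\gamma(U)$.

The auxiliary randomness is independent of the whole log. Hence, for a $\mathcal G_k$-measurable variable, conditioning on $\mathcal F_n$ is the same as conditioning on $\mathcal F_k$. Let $\bar X=\mathbf E[X\mid\mathcal F_n]$. Conditioning (A.3) on $\mathcal F_n$ yields $\bar X-J_Q=\xi+\bar\rho$, where $\mathbf E|\bar\rho|\le2\gamma(U)$ and

$$
\xi=\sum_k\bigl(\mathbf E[\Delta_k'\mid\mathcal F_k]-\mathbf E[\Delta_k'\mid\mathcal F_{k-1}]\bigr).
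$$

*Step 3: the gain from averaging.* Let $\mathcal K_k$ be generated by $\mathcal G_{k-1}$, $\mathcal F_k$ and the randomness of the $k$th proposal. It is independent of $y_k$. With $h=H_{k-1}$, we have almost surely $\Delta_k'=G_kI[y_k<v_k]$, where

$$
v_k=w_k(h)\wedge U,\qquad G_k=I[\sigma\ge k,\ |h|<T]\,\bigl(g_k(hZ_k(h))-g_k(h)\bigr)
$$

are $\mathcal K_k$-measurable. Since $y_k$ is uniform on $[0,m]$,

$$
\bigl(\mathbf E[\Delta_k'\mid\mathcal K_k]\bigr)^2=\frac{G_k^2v_k^2}{m^2}=\frac2m\,\mathbf E\bigl[y_k(\Delta_k')^2\bigm|\mathcal K_k\bigr].
$$

Also, $y_k(\Delta_k')^2\le\int_0^U\Delta_k^2I[Y_k>u]\,du$. Orthogonality of martingale differences, Jensen's inequality and (A.2) now give

$$
\mathbf E\xi^2\le\sum_k\mathbf E\Bigl[\bigl(\mathbf E[\Delta_k'\mid\mathcal F_k]\bigr)^2\Bigr]\le\frac2m\int_0^U\gamma.
$$

*Step 4: conclusion.* Given the log, the outputs of the runs are independent, lie in $[0,1]$ and have mean $\bar X$. So $\mathbf E(A-\bar X)^2\le1/(4m)$, and the first claim follows by the triangle inequality.

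For the second claim, take $U=m$ and let $E=|\bar X-J_Q|\le1$. Then

$$
E^2\le E|\xi|+|\bar\rho|\le E^2/2+\xi^2/2+|\bar\rho|.
$$

Therefore

$$
\mathbf E[E^2]\le\frac2m\int_0^m\gamma+4\gamma(m)\le\frac6m\int_0^m\gamma.
$$

Adding $\mathbf E(A-\bar X)^2$ completes the proof. ∎

*Proof of Lemma 3.4.* When $Q_h=\pi_h$, the ideal chain reveals a history drawn from $\pi$ at the successes of independent Bernoulli$(1/m)$ trials. Thus $J_Q=\lambda V$. Moreover, given that history, the chain spends at most $m$ rounds in expectation at each proper prefix.

For $|h|<T$, let $s(h)$ be the sum of $\varepsilon_u$ over all prefixes of $h$, including the empty one and $h$ itself. The chain visits such a state with $s(h)>1$ with probability at most $\mathbf P_\pi[s(h_{T-1})>1]\le\beta(u)$. By (3.3), the probability that $Y_k>u$ in some round starting from a state with $s(h)\le1$ is at most

$$
\mathbf E_\pi\sum_{t=1}^T\varepsilon_u(h_{t-1})\,I[s(h_{t-1})\le1]\le\beta(u).
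$$

Adding the two probabilities proves the lemma. ∎

## Appendix B: Proof of Proposition 3.1

We recall the algorithm. While simulating step $t$ from history $h$, DR-ns accepts sample $k$ with probability $\min\{1,c_tw_k(h)\}$. The samples examined up to and including the acceptance form the $t$th block. Each of them contributes $c_t$ times a conditionally unbiased estimate of $v(h)=\mathbf E_{\pi_h}[r]$. The multiplier starts at $c_{\max}$, and is later the smaller of $c_{\max}$ and a quantile of the reciprocal weights seen so far.

*Part (i).* Condition on the past at the start of block $t$, and let $\theta_t$ be $c_t$ times the expected block length. Each sample is accepted with conditional probability between $c_t(1-\varepsilon)$ and $c_t$, so $1\le\theta_t\le1/(1-\varepsilon)$. Sum over the samples in the block, as in the proof of Lemma 5.2 of Dudík et al. (2014). The accepted triple then has law at most $\theta_t\pi_h$, and the block's expected contribution is $\theta_tv(h)$.

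The law of the simulated history $h_{t-1}$ is therefore at most $(1-\varepsilon)^{-(t-1)}$ times its law under $\pi$. The total variation between them is at most $1-(1-\varepsilon)^{t-1}$. Since $0\le(\theta_t-1)v(h)\le\varepsilon/(1-\varepsilon)$, summing over $t$ gives both inequalities.

For sharpness, take one context and three actions, explored with probabilities $(1-\zeta)/2$, $\zeta$ and $(1-\zeta)/2$. The target plays action 2 with probability $\varepsilon$ and action 1 otherwise, until it first plays action 2. From then on, it plays action 3. With $c_{\max}=1/4$ and $\zeta\le1/2$, the bias mass is at most $\varepsilon$.

Let $\zeta\to0$. With probability tending to one, action 2 is not logged during the run and $c_t=1/4$ throughout. In that case $\theta_t=1/(1-\varepsilon+4\zeta)$.

- With rewards $(1,1,0)$, we have $V_{1:T}=T-B$, and the mean estimate tends to $T/(1-\varepsilon)$.
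- With rewards $(0,0,1)$, we have $V_{1:T}=B$, and the mean estimate tends to zero.

These are the two endpoints.

*Part (ii).* First use the last problem with $\varepsilon=\min\{1/T,\chi/(4u)\}$ and $\zeta=\varepsilon/(2u)$. The weights have second moment at most $4+2u\varepsilon\le\chi$. Until action 2 has been played, the accepted action is 2 with probability $(\varepsilon/2)/(1-\varepsilon/2)\le2\varepsilon/3$. Afterwards, $\theta_t=1$. So the absolute bias is at least

$$
\frac1T\sum_{t=1}^T\bigl((1-2\varepsilon/3)^{t-1}-(1-\varepsilon)^{t-1}\bigr)\ge\frac{(T-1)\varepsilon}{6e}.
$$

Next take two uniformly explored actions with $r=a$, and a target that draws its first action by a fair coin and then repeats it. Block lengths have mean $u$ and are independent of the coins. Given the $R$ coins, the mean estimate differs from $V=1/2$ by $1-1/T$ times the deviation of their average from $1/2$. By Jensen's inequality, the expected absolute error is at least a constant times $R^{-1/2}=(Tu/n)^{1/2}$.

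The claim follows because

$$
\max\bigl\{\min\{1,T\chi/u\},\,(Tu/n)^{1/2}\bigr\}\ge\min\bigl\{1,(T^2\chi/n)^{1/3}\bigr\}.\qquad∎
$$

## Appendix C: Proof of Corollary 3.6

*Upper bounds.* Take $\varepsilon_u(h)$ to be the exact bias mass, which is at most $\mathbf P_{\pi_h}[w>u]$. Let $\tau$ be the first step of the target at which the weight exceeds $u$. Then

$$
\beta(u)\le\mathbf P_\pi[\tau\le T]+\mathbf E_\pi\sum_{t\le\tau\wedge T}\varepsilon_u(h_{t-1})\le2\,\mathbf P_\pi[W>u].
$$

Jensen's inequality gives $\mathbf E_\pi W\ge1$, since $\mathbf E_{\pi_h}[1/w]\le1$. For $m\ge4$, Lemmas 3.3 and 3.4 now bound the mean squared error by $4(24+1/4)\,\mathbf E_\pi W/m$. The case $m<4$ is immediate.

In part (ii), $\mathbf E_\pi W^{\alpha-1}\le T\chi=L^{\alpha-1}$. Hence $\psi=\psi_\beta(m)$ satisfies

$$
m\psi^2\le2\,\mathbf E_\pi[W\wedge m\psi]\le
\begin{cases}2L,&\alpha\ge2,\\ 2L^{\alpha-1}(m\psi)^{2-\alpha},&\alpha<2.\end{cases}
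$$

Solve for $\psi$ and apply Theorem 3.2.

*Lower bounds.* We use the problems of Theorem 3.5, whose weights equal $2$ or $S$. The constant $S=M$ gives $\psi_b(m)=\min\{1,\sqrt{M/m}\}$, which proves part (i).

For part (ii), let $L'=(T\chi/2)^{1/(\alpha-1)}\ge2$. If $\alpha\ge2$ or $m\le L'$, take $S=L'$. Otherwise, put $p=(L'/m)^{1-1/\alpha}$, and let $S=mp$ with probability $p$ and $S=2$ with the remaining probability. Then $\bar b(mp)\ge p$, so $\psi_b(m)\ge p$. In all cases,

$$
\mathbf E_{\pi_h}w^{\alpha-1}\le2^{\alpha-1}+(L')^{\alpha-1}/T\le\chi.
$$

Replacing $L'$ by $L$ changes the rate by a factor of at most two. ∎

## References

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Block, A. and Polyanskiy, Y. (2023). The sample complexity of approximate rejection sampling with applications to smoothed online learning. arXiv:2302.04658.

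Block, A. and Shetty, A. (2026). Partition function estimation under bounded $f$-divergence. arXiv:2602.23535.

Carter, L. L., Cashwell, E. D. and Taylor, W. M. (1972). Monte Carlo sampling with continuously varying cross sections along flight paths. *Nucl. Sci. Eng.* **48**.

Casella, G. and Robert, C. P. (1996). Rao-Blackwellisation of sampling schemes. *Biometrika* **83**.

Dudík, M., Erhan, D., Langford, J. and Li, L. (2012). Sample-efficient nonstationary policy evaluation for contextual bandits. *UAI*.

Dudík, M., Erhan, D., Langford, J. and Li, L. (2014). Doubly robust policy evaluation and optimization. *Statist. Sci.* **29** 485–511. arXiv:1503.02834.

Garsia, A. M. (1973). *Martingale Inequalities*. Benjamin.

Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv preprint.

Jogdeo, K. and Samuels, S. M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. *Ann. Math. Statist.* **39**.

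Li, L., Chu, W., Langford, J. and Wang, X. (2011). Unbiased offline evaluation of contextual-bandit-based news article recommendation algorithms. *WSDM*.

Li, L., Munos, R. and Szepesvári, C. (2015). Toward minimax off-policy value estimation. *AISTATS*.

Mandel, T., Liu, Y.-E., Brunskill, E. and Popović, Z. (2016). Offline evaluation of online reinforcement learning algorithms. *AAAI*.

Nicol, O., Mary, J. and Preux, P. (2014). Improving offline evaluation of contextual bandit algorithms via bootstrapping techniques. *ICML*.

Praharaj, S., Chang, C.-Y., Khamaru, K. and Zhang, K. W. (2026). Bandit simulation for average reward inference. arXiv:2606.00913.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* **16**.

Wang, Y.-X., Agarwal, A. and Dudík, M. (2017). Optimal and adaptive off-policy evaluation in contextual bandits. *ICML*.
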